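\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example*}{Example}
\newenvironment{namedThm}[1]{\begin{trivlist}\item\textbf{#1}\ \itshape}
        {\end{trivlist}}
\numberwithin{equation}{section}
\newcommand{\bem}[1]{\textbf{#1}}
\newcommand{\rr}{\mathbf r}
\newcommand{\rrh}{{\widehat{\mathbf r}}}
\newcommand{\ww}{\mathbf w}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\oxx}{\mathring{\mathbf x}}
\newcommand{\oyy}{\mathring{\mathbf y}}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\FF}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\Nil}{\mathcal N}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\St}{\mathbf S}
\newcommand{\rp}{\mathcal{RP}}
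\newcommand{\homv}{{\mathit{Hom}}}
\newcommand{\la}{\lambda}
\newcommand{\bla}{{\underline\lambda}}
\newcommand{\vn}{\varnothing}
\newcommand{\Xb}{\overline X}
\newcommand{\Eh}{\widehat E}
\newcommand{\Kh}{\widehat K}
\newcommand{\Lh}{\widehat L}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Peel}{Peel}

\begin{document}

\title[Short proofs of the positive quiver formulae]{Short proofs of the
four positive formulae for type~$A$ quiver polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutson, Miller, and Shimozono proved four positive formulae for the
quiver polynomials of Buch and Fulton.  Their central result, the stable
double component formula, writes a limit of ratios of double Schubert
polynomials as a sum of products of Stanley symmetric functions.  We
deduce it by regrouping one product in the nilCoxeter algebra.  The
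relevant part of the pipe dream staircase is an alternating sequence of
triangles and rectangles.  The Cauchy identity splits each triangle into
two factors, and a rectangle flanked by two such factors generates
Stanley functions.  The formula comes out exactly in every finite rank,
without degeneration, interpolation, or passage to a limit.

We also derive the factor sequence formula directly from the signed
recursion of Buch and Fulton, whose unwanted terms cancel by an identity
in the plactic algebra.  Proofs of the remaining formulae are included.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Overview}

When a map of vector bundles drops rank along a locus of the expected
dimension, the class of that locus is a Schur polynomial in the Chern
roots.  Buch and Fulton \cite{BF} extended this classical fact to a
sequence of maps with a rank condition on every composite.  The
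resulting \emph{quiver polynomial} is an integer combination of products
of Schur polynomials.  Their recursion for the coefficients involves
signs, but they conjectured that the coefficients count certain lists of
tableaux, called factor sequences.

Knutson, Miller, and Shimozono \cite{KMS} proved a form of this
conjecture along with three other positive formulae.  The theorem they
single out as most important is the stable double component formula.
They prove it by matching a lower bound, which comes from a degeneration
of quiver loci, with an upper bound, which comes from pipe dreams as the
ranks tend to infinity.  The limit serves to discard the crosses lying
in certain triangular regions of a pipe dream.

The main point of the present paper is that these triangles should be
kept, because they are exactly what converts Schubert polynomials into
Stanley functions.  With this observation the theorem follows from two
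short lemmas.  Our second point is that the factor sequence formula,
which is the last and most dependent result in \cite{KMS}, can be proved
without any of the others.

\subsection*{The four formulae}

We mostly keep the notation of \cite{KMS}.  Fix a field and dimensions
$r_0,\dots,r_n$ with sum~$d$.  Let $\homv$ be the space of lists
$(\phi_1,\dots,\phi_n)$ of matrices, with $\phi_i$ of size $r_{i-1}\times
r_i$.  A \bem{rank array} $\rr=(r_{ij})_{0\le i\le j\le n}$ consists of
the numbers $r_{ii}=r_i$ and $r_{ij}=\rank(\phi_{i+1}\cdots\phi_j)$ for
some such list.  The minors of size $1+r_{ij}$ in the products
$\phi_{i+1}\cdots\phi_j$ define the \bem{quiver locus}
$\Omega_\rr\subseteq\homv$.

Let $\xx=\xx^0,\dots,\xx^n$ and $\yy=\yy^0,\dots,\yy^n$ be lists of
alphabets, and let $\oxx$ and $\oyy$ be the same lists in the opposite
order.  Unless we say otherwise, $\xx^i$ and $\yy^i$ have $r_i$ letters.
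Give the $(\alpha,\beta)$ entry of $\phi_i$ the weight
$x^{i-1}_\alpha-x^i_\beta$.  The \bem{quiver polynomial}
$\QQ_\rr(\xx-\oxx)$ is the torus-equivariant Chow class, or multidegree,
of~$\Omega_\rr$.

\subsubsection*{Ratio formula (Zelevinsky permutation)}

Cut the $d\times d$ grid into block rows $0,\dots,n$ from top to bottom
and block columns $0,\dots,n$ from \emph{right to left}, of sizes
$r_0,\dots,r_n$.  Put
$s_{ij}=r_{ij}-r_{i-1,j}-r_{i,j+1}+r_{i-1,j+1}$, with undefined ranks
read as zero, so that $r_{ij}=\sum_{k\le i,\,j\le l}s_{kl}$.  Consider
the permutation matrices for which the number of ones in block
column~$i$ and block row~$j$ is
\[
  s_{ij}\ \text{ if } i\le j,\qquad r_{j,j+1}\ \text{ if } i=j+1,\qquad
  0\ \text{ if } i\ge j+2.
\]
They form a double coset for two Young subgroups of $S_d$.  Its unique
shortest element is the \bem{Zelevinsky permutation} $v(\rr)$, whose
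ones run from northwest to southeast in every block row and block
column.  Write $v(\homv)$ when all ranks are maximal, and write
$D_\homv$ for the union of the blocks with $i\ge j+2$.

\begin{namedThm}{Theorem (Ratio formula).}
$\displaystyle\QQ_\rr(\xx-\oxx)=
\frac{\Sch_{v(\rr)}(\xx-\oxx)}{\Sch_{v(\homv)}(\xx-\oxx)}$.
\end{namedThm}

Here $\Sch_v$ is the double Schubert polynomial.  The proof is in
Theorem~\ref{t:ratio}.

\subsubsection*{Pipe formula}

Let $\rp(v)$ be the set of \bem{reduced pipe dreams} for $v$: tilings of
the grid by crosses and elbows in which row $p$ is joined to column
$v(p)$ and no two pipes cross twice.  We identify a tiling with its set
of crosses.  For a set $D$ of cells, $(\xx-\oyy)^D$ is the product over
$D$ of the row label minus the column label.

\begin{namedThm}{Theorem (Pipe formula).}
$\displaystyle\QQ_\rr(\xx-\oxx)=
\sum_{D\in\rp(v(\rr))}(\xx-\oxx)^{D\smallsetminus D_\homv}$.
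\end{namedThm}

This is part of Corollary~\ref{c:ordinary}.

\subsubsection*{Component formula (lacing diagrams)}

A $k\times l$ partial permutation matrix $w$ is the northwest corner of
a unique shortest permutation in $S_{k+l}$, its \bem{completion}.  The
length $\ell(w)$ and the polynomial $\Sch_w$ are those of the
completion.  Let $m+w$ be the block sum of an $m\times m$ identity
matrix with~$w$.  For finite alphabets $x$ and $y$ padded with zeros,
the \bem{double Stanley function} $F_w(x-y)$ is the value of
$\Sch_{m+w}(x-y)$ for large~$m$.  It is the value of a symmetric
function $F_w$ on the difference of the alphabets \cite{Mac,FK}; in
particular it is symmetric in $x$ and in~$y$.

A \bem{lacing diagram} is a list $\ww=(w_1,\dots,w_n)\in\homv$ of
partial permutations.  Draw $r_j$ dots in column~$j$, and join dot
$\alpha$ of column $j-1$ to dot $\beta$ of column~$j$ when $w_j$ has a
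one at $(\alpha,\beta)$.  The connected components are \bem{laces}, and
$\ww$ has rank array $\rr$ exactly when $s_{ij}$ laces run from
column~$i$ to column~$j$ for all $i\le j$.  Let $W(\rr)$ be the set of
such diagrams for which $\ell(\ww)=\sum\ell(w_j)$ is least.  Put
$F_\ww(\xx-\oyy)=\prod_jF_{w_j}(\xx^{j-1}-\yy^j)$.  Define $\Sch_\ww$,
and $s_\bla$ for a list $\bla$ of $n$ partitions, in the same way.

\begin{namedThm}{Theorem (Component formula).}
\[
  \QQ_\rr(\xx-\oxx)=\sum_{\ww\in W(\rr)}\Sch_\ww(\xx-\oxx)
  =\sum_{\ww\in W(\rr)}F_\ww(\xx-\oxx).
\]
\end{namedThm}

Both versions are in Corollary~\ref{c:ordinary}.  The geometric meaning
of the first is recovered in Corollary~\ref{c:degen}.

\subsubsection*{Tableau formula (peelable tableaux and factor sequences)}

The set $\Peel(\rr)$ of peelable tableaux and the set $\Phi(\rr)$ of
factor sequences are defined in Sections~\ref{sec:peel}
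and~\ref{sec:chains}.  An element of either set determines a list of $n$
shapes.

\begin{namedThm}{Theorem (Tableau formula).}
\[
  \QQ_\rr(\xx-\oxx)=\sum_{P\in\Peel(\rr)}s_{\bla(P)}(\xx-\oxx)
  =\sum_{W\in\Phi(\rr)}s_{\bla(W)}(\xx-\oxx).
\]
\end{namedThm}

See Theorems~\ref{t:peel} and~\ref{t:factor}.
Corollary~\ref{c:tensor} supplies the double versions.

\begin{example*}
Take dimensions $(1,2,1)$ with $r_{01}=r_{12}=1$ and $r_{02}=0$, and call
the three alphabets $a$; $b_1,b_2$; and $c$.  The locus is the
hypersurface $\phi_1\phi_2=0$, of class $a-c$, and $v(\rr)=2143$.  The
pipe formula gives $(a-b_2)+(b_1-b_1)+(b_2-c)$.  The two minimal lacing
diagrams give $(a-b_1)+(b_1-c)$ in the Schubert version and
$(a-b_1-b_2)+(b_1+b_2-c)$ in the Stanley version.  The last sum is also
the tableau formula.
\end{example*}

\subsection*{Proof via splitting triangles}

The \bem{double quiver polynomial} is
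\[
  \QQ_\rr(\xx-\oyy)=
  \Sch_{v(\rr)}(\xx-\oyy)\big/\Sch_{v(\homv)}(\xx-\oyy).
\]
Let $m+\rr$ be the array obtained by adding $m$ to all ranks.

\begin{namedThm}{Main Theorem (Double and stable double component formulae).}
For every rank array $\rr$,
\[
  \QQ_\rr(\xx-\oyy)=\sum_{\ww\in W(\rr)}F_\ww(\xx-\oyy).
\]
The limit $\FF_\rr(\xx-\oyy)=\lim_{m\to\infty}\QQ_{m+\rr}(\xx-\oyy)$
exists and equals the same sum taken in infinite alphabets.
\end{namedThm}

The second assertion is the main theorem of \cite{KMS}.  The first was
conjectured there and proved by Buch \cite{Buch05}.  We obtain them as
Theorem~\ref{t:main} and Corollary~\ref{c:stable}, as follows.  The
polynomial $\QQ_\rr(\xx-\oyy)$ is a coefficient of a product in the
nilCoxeter algebra which, apart from constant factors, is
\[
  \Delta_0\,R_1\,\Delta_1\,R_2\,\cdots\,R_n\,\Delta_n.
\]
The rectangle $R_j$ generates Schubert polynomials in
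$\xx^{j-1}-\yy^j$.  The triangle $\Delta_j$ factors as
$g(\yy^j)^{-1}g(\xx^j)$, and $g(\xx^{j-1})R_j\,g(\yy^j)^{-1}$ generates
Stanley functions.  So the theorem amounts to moving parentheses.  When
$\yy=\xx$ the triangles equal~$1$, and the same product gives the
Schubert version.

\begin{example*}
Continue the example, marking the $\yy$ letters with dots.  After each
alphabet is reversed, the two rectangles and the middle triangle
contribute
\[
  (a-\dot b_1)+(b_2-\dot b_2)+(b_1-\dot c).
\]
Handing $-\dot b_2$ to the left and $b_2$ to the right gives
$(a-\dot b_1-\dot b_2)+(b_1+b_2-\dot c)$.
\end{example*}

\subsection*{Related work}

The component formula has been reproved several times.
\begin{itemize}
\item
Yong \cite{Yong} replaced the degeneration in \cite{KMS} by
combinatorics, while keeping the limit argument.  Miller \cite{Miller}
carried the stable double formula to $K$-theory.

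\item
Buch, Feh\'er, and Rim\'anyi \cite{BFR} gave a short proof of the two
ordinary versions by checking the equations that characterize Thom
polynomials.  It rests on an interpolation theorem, the stabilizers and
normal Euler classes of the orbits, vanishing properties of Schubert
polynomials, and a case analysis proving symmetry.  It does not treat
the double polynomial.

\item
The closest work is that of Buch \cite{Buch05}, who also uses
Fomin--Kirillov products, in the greater generality of $K$-theory.  He
proves in turn the Schubert version at $\yy=\xx$, rank stability of the
indexing set, and the Stanley version.  A further argument, establishing
supersymmetry and rank stability of the double ratio, gives the double
version.  Here all three versions are read from one product.

\item
Elkin \cite{Elk25} showed that at $\yy=\xx$ the pipe dreams with crosses
in the triangles may be omitted.  For other orientations of the quiver,
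see \cite{KKR,LR,Elk26}.
\end{itemize}
Reversing the alphabets, and reading laces from pipes starting at the
southeast, are ideas from \cite{KMS}.  Lemma~\ref{l:lace} is in
substance the description of minimal diagrams as factorizations in
\cite{Buch05}; see also \cite{Yong}.  Theorem~\ref{t:ratio} condenses
the argument of \cite{KMS}, which builds on \cite{Zel,LM}, and
Theorem~\ref{t:peel} condenses another of their arguments.  What appears
to be new in the Main Theorem is the splitting of the triangles.

The plan of proving the factor sequence formula by cancellation in the
Buch--Fulton recursion goes back to \cite{BF,Buch01}, where an
involution of Fomin settles the case of at most four bundles.  The proof
in \cite{KMS} instead passes through the component formula, Demazure
characters, and peelable tableaux.  From that proof we borrow the
recurrence in Definition~\ref{d:chain} and the shape of the computation
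in Proposition~\ref{p:chain}, which is also related to the criterion in
\cite[Theorem~1]{Buch01}.  The new step is to allow \emph{all}
splittings in that proposition, so that Lemma~\ref{l:cancel} performs
the cancellation.  That lemma is a flagged Jacobi--Trudi identity in the
spirit of \cite{FG,BlF}.  Analogues of factor sequences for other
products of tableaux are treated in \cite{Buch05,BKSTY}.

Our factor sequences are those of \cite{KMS}, built from one particular
array of tableaux.  We do not address the arbitrary arrays of \cite{BF}.
Nor do we need, or reprove, the explicit bijection of \cite{KMS} between
peelable tableaux and factor sequences.

\subsection*{Organization}

Sections~\ref{sec:nil} and~\ref{sec:double} contain the whole proof of
the Main Theorem.  Besides standard facts about symmetric functions and
tableaux, we quote four theorems, all older than \cite{KMS}.  They enter
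as follows.
\[
\begin{array}{rcl}
\text{Fomin--Kirillov product (\ref{t:FK})}
  &\Longrightarrow&\text{Main Theorem}\\
\text{Main Theorem, Fulton (\ref{t:fulton})}
  &\Longrightarrow&\text{ratio, pipe, component}\\
\text{Buch--Fulton recursion (\ref{t:BF})}
  &\Longrightarrow&\text{factor sequences}\\
\text{the above, Reiner--Shimozono (\ref{t:RS})}
  &\Longrightarrow&\text{peelable tableaux}
\end{array}
\]

\section{Pipe dreams in the nilCoxeter algebra}\label{sec:nil}

\subsection{Staircases}

A permutation $w$ has ones in positions $(p,w(p))$, and permutations are
multiplied as matrices.  The \bem{nilCoxeter algebra} $\Nil_N$, taken
over a polynomial ring, has basis $\{u_w\mid w\in S_N\}$.  The product
$u_wu_{w'}$ is $u_{ww'}$ if the lengths add and is zero otherwise.  The
simple transpositions give generators $u_1,\dots,u_{N-1}$, and
$\Nil_k\subseteq\Nil_N$ for $k\le N$.  Let $*$ be the anti-automorphism
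$u_i\mapsto u_{N-i}$ of $\Nil_N$.

For alphabets $x$ and $y$, padded with zeros as needed, define the
\bem{staircase}
\begin{equation}\label{eq:stair}
  \St_N(x,y)=\prod_{p+q\le N}\bigl(1+(x_p-y_q)\,u_{p+q-1}\bigr).
\end{equation}
Each cell $(p,q)$ is to precede the other cells weakly northeast of it.
All such orders give the same product, since the generators in two
incomparable cells commute.

\begin{thm}[\cite{FS,FK}; see also {\cite[Chapter~VI]{Mac}}]\label{t:FK}
\[
  \St_N(x,y)=\sum_{w\in S_N}\Sch_w(x-y)\,u_w
  =\St_N(x,0)\,\St_N(y,0)^{-1}.
\]
\end{thm}

The sets of cells whose generators multiply to $u_w$ are the reduced
pipe dreams for~$w$, so the first equality is the pipe dream formula for
$\Sch_w$.  The second is the Cauchy identity.

\subsection{Triangles and rectangles}

Let $\tilde x$ denote the reverse of a finite alphabet~$x$.  For
alphabets $x$ and $y$ of the same size $k$, define the \bem{triangle}
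$\Delta(x,y)=\St_k(\tilde x,\tilde y)^*\in\Nil_k$, and put
$g(x)=\Delta(x,0)$.  Applying $*$ to the Cauchy identity gives
\begin{equation}\label{eq:split}
  \Delta(x,y)=g(y)^{-1}g(x).
\end{equation}
Reading \eqref{eq:stair} by rows gives
\begin{equation}\label{eq:g}
  g(x)=G_k(x_k)\cdots G_1(x_1),\quad\text{where}\quad
  G_p(t)=(1+tu_1)\cdots(1+tu_{p-1}).
\end{equation}

Now let $x$ and $y$ have sizes $k$ and $l$.  The \bem{rectangle}
$R(x,y)\in\Nil_{k+l}$ is the product of the factors in \eqref{eq:stair}
with $p\le k$ and $q\le l$.

\begin{lemma}\label{l:rect}
If $w$ is the completion of a $k\times l$ partial permutation, then the
coefficient of $u_w$ is $\Sch_w(x-y)$ in $R(x,y)$, and it is $F_w(x-y)$
in $g(x)R(x,y)g(y)^{-1}$.
\end{lemma}

\begin{proof}
Put $N=k+l$ and $H_p(t)=(1+tu_p)\cdots(1+tu_{N-1})$, so that
$\St_N(x,0)=H_k(x_k)\cdots H_1(x_1)$.  We have $H_1(t)=G_p(t)H_p(t)$,
and $G_p$ commutes with $H_{p'}$ for $p'>p$.  Hence
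\[
  H_1(x_k)\cdots H_1(x_1)=g(x)\,\St_N(x,0).
\]
For $m\ge N$, consider the homomorphism $\Nil_{m+N}\to\Nil_N$ that kills
$u_1,\dots,u_m$ and sends $u_{m+i}$ to $u_i$.  It takes $\St_{m+N}(x,0)$
to the left side of this equation, and similarly for~$y$.  Applying it
to Theorem~\ref{t:FK} therefore yields
\begin{equation}\label{eq:stanley}
  \sum_{w\in S_N}F_w(x-y)\,u_w=g(x)\,\St_N(x,y)\,g(y)^{-1}.
\end{equation}

It remains to replace the staircase by the rectangle.  A permutation is
a completion when it cannot be shortened by permuting its rows beyond
$k$ or its columns beyond~$l$.  So the basis elements $u_w$ of the other
permutations span
\[
  J=\sum_{p>k}u_p\Nil_N+\sum_{q>l}\Nil_Nu_q .
\]
In \eqref{eq:stair} take first the rows $p>k$, then the rectangle, and
then the remaining cells, which have $q>l$.  This shows that
$\St_N(x,y)\equiv R(x,y)$ modulo~$J$.  Finally $g(x)Jg(y)^{-1}\subseteq
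J$, because $\Nil_k$ commutes with $u_p$ for $p>k$ and $\Nil_l$ commutes
with $u_q$ for $q>l$.
\end{proof}

\section{Double quiver polynomials and lacing diagrams}\label{sec:double}

\subsection{The Zelevinsky staircase}

Every pipe dream for $v(\rr)$ contains $D_\homv$.  Otherwise a
northwestmost elbow in $D_\homv$ would join its own row to its own
column, whereas $v(\rr)$ has no ones in $D_\homv$.

Label the rows of the $d\times d$ grid by
$\tilde\xx=\tilde\xx^0,\dots,\tilde\xx^n$ and the columns by
$\tilde\yy=\tilde\yy^n,\dots,\tilde\yy^0$.  Thus within each block the
subscripts increase upward and leftward.  The polynomial
$\Sch_{v(\rr)}(\tilde\xx-\tilde\yy)$ is the coefficient of
$u_{v(\rr)}^*$ in $\St_d(\tilde\xx,\tilde\yy)^*$.  In this product the
cells are read from northeast to southwest, and the cell $(p,q)$ carries
$u_{d+1-p-q}$, whose index is the distance to the antidiagonal.  There
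are three kinds of region, shown here for $n=3$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}\hline
\multicolumn{2}{|c|}{\delta_1}&R_1&\Delta_0\\\hline
\delta_2&R_2&\Delta_1&\\\hline
R_3&\Delta_2&&\\\hline
\Delta_3&&&\\\hline
\end{array}
\]
Block row $j$ meets block column $j$ in the triangle
$\Delta_j=\Delta(\xx^j,\yy^j)$.  In block row $j-1$ and block
column~$j$, the cell labeled $x^{j-1}_\alpha-y^j_\beta$ carries
$u_{\alpha+\beta-1}$, so this block gives the rectangle
$R_j=R(\xx^{j-1},\yy^j)$.  The rest of block row $j-1$ lies in
$D_\homv$, where crosses are forced.  Let $\delta_j$ be the product of
the generators there; their indices all exceed~$r_j$.

For $f_j\in\Nil_{r_{j-1}+r_j}$, define the multilinear form
\[
  \langle f_1,\dots,f_n\rangle=\text{the coefficient of $u_{v(\rr)}^*$
  in }f_1\delta_1f_2\delta_2\cdots\delta_{n-1}f_n .
\]
Reading the block rows from top to bottom, each from right to left, we
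find that
\begin{equation}\label{eq:snake}
  \Sch_{v(\rr)}(\tilde\xx-\tilde\yy)=(\xx-\oyy)^{D_\homv}\,
  \langle\Delta_0R_1,\ \Delta_1R_2,\ \dots,\ \Delta_{n-1}R_n\Delta_n
  \rangle .
\end{equation}
The form obeys two rules.
\begin{enumerate}
\item[(i)]
For $0<j<n$, an element of $\Nil_{r_j}$ may be moved from the left of
$f_{j+1}$ to the right of $f_j$, since it commutes with $\delta_j$.

\item[(ii)]
An element of $\Nil_{r_0}$ on the left of $f_1$, or of $\Nil_{r_n}$ on
the right of $f_n$, may be replaced by its coefficient of~$1$.  Indeed,
$v(\rr)$ cannot be shortened by permuting the columns in block
column~$0$ or the rows in block row~$n$.
\end{enumerate}

\subsection{Lacing diagrams as factorizations}

Put $d(\rr)=\ell(v(\rr))-|D_\homv|$.

\begin{lemma}\label{l:lace}
The diagrams in $W(\rr)$ have length $d(\rr)$.  For permutations $w_j\in
S_{r_{j-1}+r_j}$, the value $\langle u_{w_1},\dots,u_{w_n}\rangle$ is
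$1$ if $(w_1,\dots,w_n)$ is the list of completions of a diagram in
$W(\rr)$, and is $0$ otherwise.
\end{lemma}

\begin{proof}
The northwest $r_{j-1}\times r_j$ corners of the $w_j$ form a lacing
diagram, with rank array $\rr'$, say.  Draw the wiring diagram of the
word $w_1\delta_1w_2\cdots w_n$ on the grid, counting wires from the
antidiagonal.  It has crosses in $D_\homv$, elbows in the triangles, and
a reduced wiring diagram for $w_j$ in rectangle~$j$.  The inputs of that
rectangle are numbered up its east side and then leftward along its
north side.  Its outputs are numbered leftward along its south side and
then up its west side.

Regard the $r_j$ wires through triangle $j$, which do not cross there,
as the dots of column~$j$.  The wires from the east side to the south
side of rectangle~$j$ are then the edges of our lacing diagram.  So a
wire entering block column $i$ either follows a whole lace from
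column~$i$ to some column~$j$ and leaves by block row~$j$, or misses the
triangles and leaves by block row $i-1$.  The permutation $v'$ joining
rows to columns therefore lies in the double coset of $v(\rr')$, and
\[
  \textstyle\sum_j\ell(w_j)+|D_\homv|\ \ge\ \ell(v')\ \ge\
  \ell(v(\rr')).
\]
Equality holds throughout exactly when the word is reduced and
$v'=v(\rr')$.  Hence $\sum\ell(w_j)\ge d(\rr')$ always, and the form
takes the value $1$ if $\rr'=\rr$ and $\sum\ell(w_j)=d(\rr)$, and the
value $0$ otherwise.  The value $1$ does occur, because the left side of
\eqref{eq:snake} is nonzero.  It thus occurs precisely for the lists of
least total length whose corners have rank array~$\rr$.  These are the
completions of the diagrams in $W(\rr)$.
\end{proof}

The corners of identity matrices have maximal ranks and length zero, so
$\ell(v(\homv))=|D_\homv|$.  Hence $D_\homv$ is the only reduced pipe
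dream for $v(\homv)$, and
\begin{equation}\label{eq:pipe}
\begin{split}
  \Sch_{v(\homv)}(\xx-\oyy)&=(\xx-\oyy)^{D_\homv},\\
  \QQ_\rr(\xx-\oyy)&=\sum_{D\in\rp(v(\rr))}
  (\xx-\oyy)^{D\smallsetminus D_\homv}.
\end{split}
\end{equation}

\subsection{Double and stable double component formulae}

\begin{thm}\label{t:main}
The double quiver polynomial $\QQ_\rr(\xx-\oyy)$ equals $\sum_{\ww\in
W(\rr)}F_\ww(\xx-\oyy)$.  Its value at $\yy=\xx$ also equals
$\sum_{\ww\in W(\rr)}\Sch_\ww(\xx-\oxx)$.
\end{thm}

\begin{proof}
Divide \eqref{eq:snake} by $(\xx-\oyy)^{D_\homv}$ and write
$\Delta_j=g(\yy^j)^{-1}g(\xx^j)$, as in \eqref{eq:split}.  Rule~(ii)
removes $g(\yy^0)^{-1}$ and $g(\xx^n)$, and rule~(i) then gives
\[
  \QQ_\rr(\tilde\xx-\tilde\yy)=\bigl\langle
  g(\xx^0)R_1\,g(\yy^1)^{-1},\ \dots,\
  g(\xx^{n-1})R_n\,g(\yy^n)^{-1}\bigr\rangle .
\]
By Lemmas~\ref{l:lace} and~\ref{l:rect}, this is $\sum_{\ww\in
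W(\rr)}F_\ww(\xx-\oyy)$.  That sum is symmetric in each alphabet, so the
reversal of the alphabets has no effect on $\QQ_\rr$.  When $\yy=\xx$
every $\Delta_j$ is~$1$, and the form in \eqref{eq:snake} is $\langle
R_1,\dots,R_n\rangle$.  The same two lemmas identify this with
$\sum_{\ww\in W(\rr)}\Sch_\ww(\xx-\oxx)$.
\end{proof}

\begin{cor}\label{c:stable}
We have $W(m+\rr)=\{m+\ww\mid\ww\in W(\rr)\}$, and in infinite alphabets
\[
  \lim_{m\to\infty}\QQ_{m+\rr}(\xx-\oyy)=
  \sum_{\ww\in W(\rr)}F_\ww(\xx-\oyy).
\]
\end{cor}

\begin{proof}
The southeast block of $v(1+\rr)$ contains $1+s_{0n}>0$ ones, so
$v(1+\rr)$ has a one in its southeast corner.  No reduced word for
$u_{v(1+\rr)}^*$ can then involve $u_1$.  By Lemma~\ref{l:lace}, every
diagram in $W(1+\rr)$ has the form $1+\ww$.  Since $\ww\mapsto1+\ww$
preserves length and adds $1$ to every rank, the first claim follows.
Now $F_{m+w}=F_w$, so Theorem~\ref{t:main} says that $\QQ_{m+\rr}$ is
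the displayed sum with its alphabets truncated to sizes $m+r_i$.
\end{proof}

This completes the proof of the Main Theorem.

\section{Classes of quiver loci}\label{sec:geom}

\subsection{The ordinary formulae}

Write $Z_{p\times q}$ for the northwest $p\times q$ submatrix of~$Z$.

\begin{thm}[\cite{Ful92}; see also {\cite[Theorem~A]{KM}}]\label{t:fulton}
For $v\in S_d$, the minors of size $1+\rank(v_{p\times q})$ in
$Z_{p\times q}$ generate the ideal of a variety $\Xb_v$ of codimension
$\ell(v)$ in the space $M_d$ of $d\times d$ matrices~$Z$.  It suffices
to use the descents $p$ of $v$ and the descents $q$ of $v^{-1}$.  If the
$(p,q)$ entry has weight $x_p-y_q$, then $\Xb_v$ has class
$\Sch_v(x-y)$.
\end{thm}

\begin{thm}\label{t:ratio}
The quiver locus $\Omega_\rr$ is a variety of codimension $d(\rr)$, and
its class is the value of the double quiver polynomial at $\yy=\xx$.
\end{thm}

\begin{proof}
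Let $v=v(\rr)$.  Let $Y\subset M_d$ consist of the matrices with
identity blocks on the block antidiagonal and zeros below it.  Calling
the block in block row $k-1$ and block column $k$ by the name $\phi_k$
identifies $Y$ with $\homv\times\mathbb A^{D_\homv}$.  We claim that
$\Xb_v\cap Y=\Omega_\rr\times\{0\}$ as schemes.

The equations of $\Xb_v$ come from the submatrices formed by the block
rows $<j$ and the block columns $>i$.  For $i\ge j$ they set the entries
in $D_\homv$ to zero.  For $i<j$, the ones of $v$ in this submatrix are
those in block rows $i,\dots,j-1$, except for the $\sum_{k\le i\le
l<j}s_{kl}=r_i-r_{ij}$ that lie in block columns $\le i$.  They number
$e+r_{ij}$, where $e=r_{i+1}+\dots+r_{j-1}$.  On $\homv\times\{0\}$, the
nonzero blocks of the submatrix are $\phi_{i+1},\dots,\phi_j$ and
identity blocks of total size~$e$.  Row and column operations with these
identity blocks as pivots leave the block sum of $I_e$ and
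$\pm\phi_{i+1}\cdots\phi_j$.  So the minors of size $1+e+r_{ij}$
generate the same ideal as the minors of size $1+r_{ij}$ in
$\phi_{i+1}\cdots\phi_j$.  This proves the claim.

The group $P$ of invertible block lower triangular matrices, with blocks
of sizes $r_0,\dots,r_n$, preserves $\Xb_v$ when acting on the left.  By
block $LU$ decomposition, multiplication identifies $P\times Y$ with an
open subset of $M_d$.  This subset meets $\Xb_v$ in $P\times(\Xb_v\cap
Y)$, which gives the first assertion.  The torus action with $\yy=\xx$
preserves $Y$ and commutes with the projection $P\times Y\to Y$.  Hence
the class of $\Xb_v$ restricts on $Y$ to the class of
$\Omega_\rr\times\{0\}$; that is,
\[
  \Sch_v(\xx-\oxx)=[\Omega_\rr]\cdot(\xx-\oxx)^{D_\homv}.
\]
The last factor is nonzero, and equals $\Sch_{v(\homv)}(\xx-\oxx)$ by
\eqref{eq:pipe}.
\end{proof}

\begin{cor}\label{c:ordinary}
The ratio formula, the pipe formula, and both versions of the component
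formula hold.
\end{cor}

\begin{proof}
Combine Theorem~\ref{t:ratio} with \eqref{eq:pipe} and
Theorem~\ref{t:main}.
\end{proof}

\subsection{Components of the degeneration}

The geometric theorem behind the name of the component formula is now a
consequence; it is not used later.  Let
$\tau_i=\diag(1,t,\dots,t^{r_i-1})$.  The degeneration $\Omega_\rr(0)$
of \cite{KMS} is the flat limit, as $t\to0$, of the image of
$\Omega_\rr$ under $\phi_i\mapsto\tau_{i-1}^{-1}\phi_i\tau_i^{-1}$.  Let
$\OO(\ww)=\prod_i\overline{B_-w_iB_+}$, where $B_-$ and $B_+$ are the
lower and upper triangular groups.  By Theorem~\ref{t:fulton} applied to
the completions, $\OO(\ww)$ has codimension $\ell(\ww)$ and class
$\Sch_\ww(\xx-\oxx)$.

\begin{cor}\label{c:degen}
The irreducible components of $\Omega_\rr(0)$ are the $\OO(\ww)$ with
$\ww\in W(\rr)$, and each has multiplicity~$1$.
\end{cor}

\begin{proof}
Take $\ww\in W(\rr)$ and rescale the nonzero entries of each $w_i$ to
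get a matrix~$m_i$.  For unitriangular $b_i^\pm\in B_\pm$, put
$\gamma_i=(\tau_ib_i^-\tau_i^{-1})(\tau_i^{-1}b_i^+\tau_i)$.  Then
$\tau_i^{-1}\gamma_i\tau_i\to b_i^-$ and $\tau_i\gamma_i\tau_i^{-1}\to
b_i^+$.  The list $(\gamma_{i-1}\tau_{i-1}m_i\tau_i\gamma_i^{-1})$ lies
in $\Omega_\rr$, and its image tends to $(b_{i-1}^-m_i(b_i^+)^{-1})$.
Thus $\OO(\ww)\subseteq\Omega_\rr(0)$.  The limit has pure codimension
$d(\rr)$ and the same degree as the cone~$\Omega_\rr$.  Setting
$x^i_\alpha=-i$ turns classes into degrees, so by the component formula
the $\OO(\ww)$, each taken once, account for all of that degree.
\end{proof}

\section{Schur expansions}\label{sec:schur}

\subsection{Straightening}

Let $\Lambda$ be the ring of symmetric functions.  For
$\alpha\in\mathbb N^N$ put $s_\alpha=\det(h_{\alpha_p-p+q})\in\Lambda$,
and let $\sigma\colon\mathbb Z[z_1,\dots,z_N]\to\Lambda$ be the linear
map $z^\alpha\mapsto s_\alpha$.  With $\rho=(N-1,\dots,1,0)$, the
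determinant is an alternating function of $\alpha+\rho$.  So $\sigma(f)$
depends only on the antisymmetrization of $z^\rho f$.  This has two
consequences.  First, cut the variables into consecutive blocks
$z^1,\dots,z^k$, and let the partition $\mu_i$ have as many parts as
$z^i$ has letters, zeros included.  The bialternant formula in each
block gives
\begin{equation}\label{eq:concat}
  \sigma\bigl(s_{\mu_1}(z^1)\cdots s_{\mu_k}(z^k)\bigr)
  =s_{(\mu_1,\dots,\mu_k)}.
\end{equation}
Second,
\begin{equation}\label{eq:kill}
  \sigma(z_q^kf)=0\quad\text{if $f$ is symmetric in $z_1,\dots,z_q$ and
  $0<k<q$,}
\end{equation}
since $z^\rho z_q^kf$ is then symmetric in $z_{q-k}$ and $z_q$.

\subsection{Quiver constants}

Put $a_i=r_{i-1}-r_{i-1,i}$ and $b_i=r_i-r_{i-1,i}$.  Let $\rrh$ be the
rank array for $n-1$ maps with entries $\widehat r_{ij}=r_{i,j+1}$.  The
\bem{quiver constants} are the coefficients of the tensor
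$\PP_\rr=\sum_\bla c_\bla(\rr)\,s_{\la_1}\otimes\dots\otimes s_{\la_n}$
in $\Lambda^{\otimes n}$ defined by $\PP_\rr=1$ for $n=0$ and
\begin{equation}\label{eq:BF}
  \PP_\rr=\sum_{\bla,\underline\mu,\underline\nu}c_\bla(\rrh)\,
  \prod_{i=1}^{n-1}c^{\la_i}_{\mu_i\nu_i}\
  \bigotimes_{i=1}^ns_{(b_i^{a_i}+\mu_{i-1},\ \nu_i)} .
\end{equation}
Here the three lists have $n-1$ partitions each, $\mu_0=\nu_n=\vn$, and
$\mu_{i-1}$ has at most $a_i$ rows.  The $c^\la_{\mu\nu}$ are
Littlewood--Richardson coefficients, and $b^a$ means $b$ repeated $a$
times.  The subscripts in \eqref{eq:BF} need not be partitions, which is
how signs arise.

\begin{thm}[{\cite[Main Theorem]{BF}}]\label{t:BF}
$\QQ_\rr(\xx-\oxx)=\sum_\bla c_\bla(\rr)\,s_\bla(\xx-\oxx)$.
\end{thm}

To match conventions, we have applied \cite{BF} to the dual sequence of
bundles $E_n^\vee\to\dots\to E_0^\vee$, whose Chern roots are the
alphabets $\xx^i$.

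\begin{cor}\label{c:tensor}
We have $\PP_\rr=\sum_{\ww\in W(\rr)}F_{w_1}\otimes\dots\otimes
F_{w_n}$.  Hence $\sum_\bla c_\bla(\rr)s_\bla(\xx-\oyy)$ equals
$\QQ_\rr(\xx-\oyy)$, and in infinite alphabets it equals
$\FF_\rr(\xx-\oyy)$.
\end{cor}

\begin{proof}
Neither tensor changes when $\rr$ is replaced by $m+\rr$.  By
Theorem~\ref{t:BF} and the component formula, the two therefore agree on
the differences $\xx^{i-1}-\xx^i$ of arbitrarily large alphabets.  So
they are equal, the differences of power sums $p_k(\xx^{i-1})-p_k(\xx^i)$
in infinite alphabets being algebraically independent.  Now apply the
Main Theorem.
\end{proof}

\subsection{Counting peelable tableaux}\label{sec:peel}

Tableaux are semistandard, and $\sh X$ is the shape of~$X$.  Write
$X\supset K$ if the tableau $K$ occupies the northwest corner of~$X$,
and then let $X/K$ be the rectification of the skew tableau that
remains.

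Let $D$ be a set of cells.  A tableau $P$ is \bem{$D$-peelable} if $P$
and $D$ are both empty, or if $P\supset C$ and $P/C$ is
$(D\smallsetminus C)$-peelable.  Here $C$ is the first nonempty column
of~$D$, read as the one-column tableau of its row indices.  The diagram
of a permutation is $D(v)=\{(p,q)\mid q<v(p),\ p<v^{-1}(q)\}$, and
$\Peel(\rr)$ is the set of $D(v(\rr))$-peelable tableaux.

\begin{thm}[{\cite[Theorem~29]{RS}}]\label{t:RS}
For $v\in S_d$, we have $\sigma(\Sch_v(z_1,\dots,z_d))=\sum_Ps_{\sh P}$,
summed over the $D(v)$-peelable tableaux $P$.
\end{thm}

Reiner and Shimozono write $\Sch_v$ as a sum of Demazure characters, one
of highest weight $\sh P$ for each~$P$.  We have stated only the
symmetrization of their formula.

\begin{thm}\label{t:peel}
The shape of each $P\in\Peel(\rr)$ consists of $D_\homv$ together with a
partition $\la_i(P)$ inside rectangle $i$, for $i=1,\dots,n$.  The
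number of $P$ with $\bla(P)=\bla$ is $c_\bla(\rr)$.
\end{thm}

\begin{proof}
The diagram of the completion of a $k\times l$ partial permutation $w$
lies in the $k\times l$ rectangle.  By the standard dominance bounds
\cite{St}, a shape occurring in $F_w$ has no more rows or columns than
that diagram.  So by Corollary~\ref{c:tensor}, $\la_i$ fits in
rectangle~$i$ whenever $c_\bla(\rr)\ne0$.  Let $e_i=r_{i+1}+\dots+r_n$
be the width of $D_\homv$ in block row $i-1$.  Setting $\yy=0$ in
Corollary~\ref{c:tensor} gives
\[
  \Sch_{v(\rr)}(\xx)=\sum_\bla c_\bla(\rr)
  \prod_{i=1}^ns_{e_i^{r_{i-1}}+\la_i}(\xx^{i-1}).
\]
By \eqref{eq:concat}, $\sigma$ takes each product to the Schur function
of the partition obtained by attaching $\bla$ to $D_\homv$.  Compare
with Theorem~\ref{t:RS}.
\end{proof}

\section{Factor sequences by cancellation}\label{sec:factor}

From the previous sections we use only
\eqref{eq:concat}--\eqref{eq:BF}.  Tableaux are multiplied in the
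plactic monoid; for this and for row and column insertion see
\cite[Part~I]{Ful97}.  A tableau is \bem{over} $L$ if all of its entries
lie in~$L$.

\subsection{A plactic identity}

Let $L$ be a finite ordered alphabet and $A$ the set of its $a$ smallest
letters.  A \bem{splitting} of a tableau $W$ over $L$ is a factorization
$W=QS$ in which $Q$ has no letters from $A$ and $S$ has at most $a$
rows.  One splitting is obtained by cutting $W$ below row~$a$.  We pad
$\sh S$ with zeros to have $a$ parts.

\begin{lemma}\label{l:cancel}
The sum of $s_{(\sh S,\,\sh Q)}$ over all splittings $W=QS$ equals
$s_{\sh W}$.
\end{lemma}

\begin{proof}
For $C\subseteq L$, let $H_C(z)=\prod_{c\in C}(1-cz)^{-1}$, with the
letters in increasing order.  This is the generating series of the rows
over $C$ in the plactic algebra.  The RSK correspondence says that
\begin{equation}\label{eq:RSK}
  H_C(z_q)\cdots H_C(z_1)=\sum_{X\text{ over }C}
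  s_{\sh X}(z_1,\dots,z_q)\,X .
\end{equation}
Put $B=L\smallsetminus A$ and $N=a+|\sh W|$, and for $a\le q\le N$ let
\[
  \Pi_q=H_B(z_N)\cdots H_B(z_{q+1})\,H_L(z_q)\cdots H_L(z_1).
\]
Apply $\sigma$ to the coefficient of $W$ in $\Pi_q$.  By \eqref{eq:RSK}
and \eqref{eq:concat}, the result is the sum over splittings when $q=a$,
and is $s_{\sh W}$ when $q=N$.  It remains to see that it does not
depend on~$q$.  We have $H_B(z)=H_A(z)^{-1}H_L(z)$, and
$H_A(z)^{-1}=1+\epsilon_1z+\dots+\epsilon_az^a$ for some elements
$\epsilon_k$ of the plactic algebra.  Hence for $q>a$,
\[
  \Pi_{q-1}-\Pi_q=\sum_{k=1}^az_q^k\,H_B(z_N)\cdots H_B(z_{q+1})\,
  \epsilon_k\,H_L(z_q)\cdots H_L(z_1).
\]
By \eqref{eq:RSK}, each term is $z_q^k$ times a series symmetric in
$z_1,\dots,z_q$.  So $\sigma$ kills its coefficients, by
\eqref{eq:kill}.
\end{proof}

\subsection{Recognizing factor sequences}\label{sec:chains}

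For $1\le i\le j\le n$, let $A_{ij}$ consist of the last
$r_{i-1,j-1}-r_{i-1,j}$ row indices in block row $j-1$.  Let $T_{ij}$ be
the rectangular tableau with $r_{ij}-r_{i-1,j}$ columns, each equal to
$A_{ij}$.  These are the tableaux of \cite{KMS}, with the second index
raised by one.  Since all $s_{kl}\ge0$, the sets $A_{ij}$ grow with~$i$
and the widths of the $T_{ij}$ shrink with~$j$.  The tableau
$T_i=T_{ii}$ has $a_i$ rows and $b_i$ columns; we remember both numbers
even when one is zero.  After an order-preserving renaming of letters,
the array of tableaux for $\rrh$ is $(T_{i,j+1})$.

\begin{defn}\label{d:factor}
For $n=0$, the set $\Phi(\rr)$ of \bem{factor sequences} contains only
the empty list.  For $n\ge1$, it is the set of lists $W=(W_1,\dots,W_n)$
that can be written as
\begin{equation}\label{eq:QTP}
  W_i=Q_i\,T_i\,P_{i-1},\qquad P_0=Q_n=\vn,
\end{equation}
with $(P_1Q_1,\dots,P_{n-1}Q_{n-1})\in\Phi(\rrh)$.  The list of shapes
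of $W$ is $\bla(W)$.
\end{defn}

Let $L_i=A_{ii}\cup\dots\cup A_{in}$, and let $K_i$ be the tableau made
by stacking $T_{ii},\dots,T_{in}$ from top to bottom.  Row $p$ of $K_i$
contains only the $p^{\text{th}}$ smallest letter of $L_i$.  Omitting
$A_{ii}$ and $T_{ii}$ gives the corresponding objects $\Lh_i$ and
$\Kh_i$ for~$\rrh$; both are empty for $i=n$.  For $i<n$ we have
$\Lh_i=L_i\cap L_{i+1}$.  Splittings of a tableau over $L_i$ are always
taken with $A=A_{ii}$.

The entries in row $p$ of a tableau over $L_i$ are at least the
$p^{\text{th}}$ letter of $L_i$.  So if $P$ is over $L_i$ and has at
most $a_i$ rows, then
\begin{equation}\label{eq:beside}
  T_iP\ \text{ is the tableau obtained by placing $P$ to the right of
  $T_i$.}
\end{equation}

\begin{lemma}\label{l:insert}
Let $Z$ be over $\Lh_i$ and $P$ over $L_i$.  If $Z\supset\Kh_i$, then
$ZT_iP\supset K_i$ and $(ZT_iP)/K_i=(Z/\Kh_i)P$.  Conversely, if
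$ZT_iP\supset K_i$ and $P$ has at most $a_i$ rows, then
$Z\supset\Kh_i$.
\end{lemma}

\begin{proof}
The letters of $T_i$ are smaller than those of $Z$.  Row insertion
therefore forms $ZT_i$ by pushing the first $b_i$ columns of $Z$ down
$a_i$ steps and putting $T_i$ above them.  As $\Kh_i$ has at most $b_i$
columns, $ZT_i\supset K_i$ if and only if $Z\supset\Kh_i$, and in that
case the two remaining skew tableaux have the same column word.

Suppose $ZT_i\supset K_i$ and row insert $P$.  A letter entering row $p$
is at least the $p^{\text{th}}$ letter of $L_i$, so it never bumps an
entry of $K_i$.  Each bump is thus a Knuth equivalence on the word
outside $K_i$, which proves the first claim.  For the converse, compute
$Z(T_iP)$ by column inserting~$Z$.  The first $b_i$ columns of the
result depend only on $Z$ and the first $b_i$ columns of $T_iP$, which
form $T_i$ by \eqref{eq:beside}.  So $ZT_iP\supset K_i$ implies
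$ZT_i\supset K_i$.
\end{proof}

\begin{defn}\label{d:chain}
A list $(W_1,\dots,W_n)$ is an \bem{$\rr$-chain} if there are tableaux
$E_0,\dots,E_n$ with $E_0=E_n=\vn$ such that, for $1\le i\le n$, both
$E_i$ and $W_i$ are over $L_i$ and
\[
  E_iW_i\supset K_i,\qquad (E_iW_i)/K_i=E_{i-1}.
\]
\end{defn}

Note that $E_i$ is then over $\Lh_i$ for $1\le i\le n$, because for
$i<n$ its letters come from $E_{i+1}W_{i+1}$.

\begin{prop}\label{p:chain}
\begin{enumerate}
\item[(a)]
If $(P_1Q_1,\dots,P_{n-1}Q_{n-1})$ is an $\rrh$-chain, then
\eqref{eq:QTP} defines an $\rr$-chain.

\item[(b)]
Let $W$ be an $\rr$-chain, and choose any splitting $W_i=Q_iS_i$ for
each~$i$.  Then $S_i=T_iP_{i-1}$ as in \eqref{eq:beside}, with
$P_0=Q_n=\vn$, and $(P_1Q_1,\dots,P_{n-1}Q_{n-1})$ is an $\rrh$-chain.

\item[(c)]
The $\rr$-chains are exactly the factor sequences.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\Eh_0,\dots,\Eh_{n-1}$ be the auxiliary tableaux of the given
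chain.  Put $E_i=\Eh_iP_i$ for $i<n$ and $E_n=\vn$.  The conditions on
alphabets hold because $\Lh_i\subseteq L_i\cap L_{i+1}$.  For $1\le
i<n$, the tableau $Z_i=E_iQ_i=\Eh_iP_iQ_i$ contains $\Kh_i$, and
$Z_i/\Kh_i=\Eh_{i-1}$.  This is also true of $Z_n=E_nQ_n$, all three
tableaux being empty.  Since $E_iW_i=Z_iT_iP_{i-1}$,
Lemma~\ref{l:insert} gives $E_iW_i\supset K_i$ and
$(E_iW_i)/K_i=\Eh_{i-1}P_{i-1}=E_{i-1}$.

(b) The tableau $Z_i=E_iQ_i$ is over $\Lh_i$.  Erasing the letters
outside the initial segment $A_{ii}$ respects products, so $S_i$ and
$Z_iS_i=E_iW_i$ have the same subtableau on $A_{ii}$.  Hence $S_i\supset
T_i$, and $S_i=T_iP_{i-1}$ as in \eqref{eq:beside}.  By the converse in
Lemma~\ref{l:insert}, we may define $\Eh_{i-1}=Z_i/\Kh_i$, and the first
part of that lemma then gives
\[
  E_{i-1}=\Eh_{i-1}P_{i-1}.
\]
Thus $\Eh_0=P_0=\vn$, while $Q_n=\Eh_{n-1}=\vn$ because $\Lh_n$ is
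empty.  For $1\le i<n$, the factors $\Eh_i$ and $P_i$ of $E_i$ are over
$\Lh_i$, and $\Eh_i(P_iQ_i)=Z_i$.  So the $\Eh_i$ satisfy
Definition~\ref{d:chain} for~$\rrh$.

(c) Splittings always exist, so this follows from (a) and (b) by
induction on~$n$.
\end{proof}

\subsection{The factor sequence formula}

\begin{thm}\label{t:factor}
The number of factor sequences $W\in\Phi(\rr)$ with $\bla(W)=\bla$ is
the quiver constant $c_\bla(\rr)$.
\end{thm}

\begin{proof}
Use induction on $n$, the case $n=0$ being trivial.  By the
Littlewood--Richardson rule, a tableau of shape $\la$ has
$c^\la_{\mu\nu}$ factorizations $PQ$ with $\sh P=\mu$ and $\sh Q=\nu$.
So \eqref{eq:BF}, \eqref{eq:beside}, and the inductive hypothesis give
\[
  \PP_\rr=\sum\ \bigotimes_{i=1}^ns_{(\sh(T_iP_{i-1}),\ \sh Q_i)} .
\]
The sum is over all choices of the $P_i$ and $Q_i$ such that
$P_0=Q_n=\vn$, the list $(P_1Q_1,\dots,P_{n-1}Q_{n-1})$ lies in
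$\Phi(\rrh)$, and $P_{i-1}$ has at most $a_i$ rows.  By
Proposition~\ref{p:chain}, setting $S_i=T_iP_{i-1}$ matches these
choices bijectively with the choices of a factor sequence
$W\in\Phi(\rr)$ and an arbitrary splitting $W_i=Q_iS_i$ of each of its
entries.  For fixed $W$ the splittings are chosen independently, so
Lemma~\ref{l:cancel} applies in each tensor factor.  Therefore
\[
  \PP_\rr=\sum_{W\in\Phi(\rr)}s_{\sh W_1}\otimes\dots\otimes
  s_{\sh W_n}.\qedhere
\]
\end{proof}

Theorems~\ref{t:BF}, \ref{t:peel}, and~\ref{t:factor} together give both
versions of the tableau formula.

\end{document}
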